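\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{\textbf{A short derivation of the effective Hamiltonian
for thin layers with imaginary Robin coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Borisov and Krej\v{c}i\v{r}\'{\i}k proved that the Laplacian in a thin layer
with $\mathcal{PT}$-symmetric Robin conditions is approximated by a
self-adjoint Schr\"odinger operator, with explicit resolvent estimates in
$L_2$ and, after a correction, in $W_2^1$. We deduce both estimates from one
algebraic identity for the sesquilinear form and the Poincar\'e inequality on
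an interval. The hypotheses and the constant in the first estimate are
unchanged. The constant in the second becomes smaller and no longer depends on
the width of the layer.
\end{abstract}

\section{Introduction}

When a domain collapses onto a set of lower dimension, the Laplacian in it can
often be replaced by an effective operator on that set. Which operator appears
depends on the boundary conditions; see \cite{DE} for the Dirichlet case and
\cite{Schatzman} for the Neumann case. This note concerns a model in which the
original operator is not self-adjoint but the effective one is.

Let $d\geqslant2$ and $\eps>0$, and write $x=(x',x_d)$ for the points of
$\Omega_\eps:=\RR^{d-1}\times(0,\eps)$. Given a real bounded Lipschitz
function $\alpha$ on $\RR^{d-1}$, let $H_\eps$ be the operator $-\Delta$ in
$L_2(\Omega_\eps)$ with the condition
\begin{equation}\label{bc}
  \partial_d u+\iu\,\alpha(x')\,u=0
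  \qquad\text{on}\qquad \partial\Omega_\eps\,.
\end{equation}
The planar version of this model comes from \cite{BK08}. In \cite{BK12},
Borisov and Krej\v{c}i\v{r}\'{\i}k showed that, as $\eps\to0$, the resolvent
of $H_\eps$ differs by $O(\eps)$ in norm from that of
\begin{equation}\label{limit}
  H_0:=-\Delta+\alpha^2
  \qquad\text{in}\qquad L_2(\RR^{d-1})\,.
\end{equation}
They obtained the same rate in the Sobolev norm after multiplying the solution
$w$ of the limiting problem by $1-\iu\alpha x_d$. Their proof splits the exact
solution into three parts, each with its own energy estimate. The leading part
is $\mathrm{e}^{-\iu\alpha x_d}w$, which satisfies~\eqref{bc}, and a further
series of estimates replaces the exponential by its Taylor polynomial.

The result has since been extended in two directions. Borisov
\cite[Thm.~2.2]{B14} proved estimates of both kinds for general second order
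$\mathcal{PT}$-symmetric operators in a flat layer. His argument treats the
data with zero transverse mean in a separate lemma, establishes a $W_2^2$
bound for the limiting resolvent, and then introduces a corrector suggested by
the multiscale method. Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl
\cite[Thm.~1.5]{KRRS} obtained the $L_2$ estimate for curved layers and smooth
complex coupling, by means of an abstract lemma that converts bounds on forms
into bounds on resolvents. Both theorems are stated for small $\eps$ and with
unspecified constants, so neither contains the explicit inequalities
of~\cite{BK12}.

Our aim is a short proof of those inequalities; we do not treat the more
general operators of \cite{B14,KRRS}. The proof rests on the
identity~\eqref{identity} below. It shows that the discrepancy left by
$(1-\iu\alpha x_d)w$ in the weak equation is bounded by the corrector
$-\iu\alpha x_d w$ itself, measured in the \emph{energy norm of $H_0+1$}.
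That norm contains no transverse derivative, so the factor $x_d$ makes it
$O(\eps)$ at once. The exponential, the splitting of the solution, second
derivatives of $w$ and abstract comparison lemmata are then all unnecessary.

Several ingredients are borrowed. The corrector and the use of the transverse
Poincar\'e inequality are from \cite{BK12}. Working with the corrector
directly, without the exponential, is done in \cite[Sec.~4]{B14}, which is the
argument closest to ours. The boundary term is written as a volume integral in
\cite[Eq.~(3.7)]{B14}, in order to locate the numerical range. Bounding an
error by the discrepancy of a first approximation is a standard device of
homogenization theory, see \cite{ZP}. What we add is the exact form of the
discrepancy and the resulting one-step estimate.

Section~\ref{Sec.main} fixes the notation and states the theorem, and
Section~\ref{Sec.proof} proves it.

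\section{The main result}\label{Sec.main}

We write $(\cdot,\cdot)_\eps$ for the inner product of scalar or vector
functions in $L_2(\Omega_\eps)$, linear in the first argument, and
$\|\cdot\|_\eps$ for the norm. We put
$\|v\|_{\eps,1}^2:=\|\nabla v\|_\eps^2+\|v\|_\eps^2$. The same two symbols
denote the norms of operators from $L_2(\Omega_\eps)$ to $L_2(\Omega_\eps)$
and to $W_2^1(\Omega_\eps)$, respectively. The gradient in $x'$ is $\nabla'$,
and $\|\cdot\|_\infty$ is the essential supremum of the modulus. Functions of
$x'$ are regarded as functions on $\Omega_\eps$ that do not depend on~$x_d$.

As in \cite{BK12}, both operators are defined through forms. The non-negative
self-adjoint operator $H_0$ corresponds to
\[
  h_0(w,\varphi):=\int_{\RR^{d-1}}
  \big(\nabla'w\cdot\nabla'\overline{\varphi}
  +\alpha^2w\,\overline{\varphi}\big)\,dx',
  \qquad w,\varphi\in W_2^1(\RR^{d-1})\,,
\]
and $H_\eps$ corresponds to
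\[
  h_\eps(u,v):=(\nabla u,\nabla v)_\eps
  +\iu\int_{\RR^{d-1}}\alpha\,
  \big[u\,\overline{v}\big]_{x_d=0}^{x_d=\eps}\,dx',
  \qquad u,v\in W_2^1(\Omega_\eps)\,.
\]
Since $[u\overline v]_0^\eps=\int_0^\eps\partial_d(u\overline v)\,dx_d$,
we have
\begin{equation}\label{volume}
  h_\eps(u,v)=(\nabla'u,\nabla'v)_\eps
  +(\iu\alpha\,\partial_du,v)_\eps
  +(\partial_du+\iu\alpha u,\partial_dv)_\eps\,.
\end{equation}
For real $\alpha$ the boundary term of $h_\eps(u,u)$ is purely imaginary, so
\begin{equation}\label{coercive}
  \RE h_\eps(u,u)+\|u\|_\eps^2=\|u\|_{\eps,1}^2\,.
\end{equation}
Moreover, $|\IM h_\eps(u,u)|\leqslant\|\alpha\|_\infty\|u\|_{\eps,1}^2$
by~\eqref{volume}. Thus $h_\eps$ is closed and sectorial with non-negative
real part. By the representation theorem \cite[Thm.~VI.2.1]{Kato} it defines
an m-sectorial operator $H_\eps$ with $-1$ in its resolvent set, and for
$f\in L_2(\Omega_\eps)$ the function $u=(H_\eps+1)^{-1}f$ satisfies
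\begin{equation}\label{weak}
  h_\eps(u,v)+(u,v)_\eps=(f,v)_\eps
  \qquad\text{for all}\quad v\in W_2^1(\Omega_\eps)\,.
\end{equation}

The transverse mean
\[
  (P_\eps f)(x'):=\frac1\eps\int_0^\eps f(x',x_d)\,dx_d
\]
is an orthogonal projection in $L_2(\Omega_\eps)$. We set
$P_\eps^\bot:=I-P_\eps$.

\begin{theorem}\label{main}
Let $\alpha\in W_\infty^1(\RR^{d-1})$ be real-valued and put
$Q(x):=-\iu\,\alpha(x')\,x_d$. For every $\eps>0$,
\begin{align}
  \big\|(H_\eps+1)^{-1}-(H_0+1)^{-1}P_\eps\big\|_\eps
  &\leqslant C\,\eps\,,\label{L2}\\
  \big\|(H_\eps+1)^{-1}-(1+Q)(H_0+1)^{-1}P_\eps\big\|_{\eps,1}
  &\leqslant C_*\,\eps\,,\label{H1}
\end{align}
where
\[
  C:=\sqrt{\frac1{\pi^2}
  +\frac{(\|\nabla'\alpha\|_\infty+2\|\alpha\|_\infty)^2}{3}}\,,
  \qquad
  C_*:=\sqrt{\frac1{\pi^2}
  +\frac{(\|\nabla'\alpha\|_\infty+\|\alpha\|_\infty)^2}{3}}\,.
\]
\end{theorem}

This contains \cite[Thm.~2.1]{BK12} in full. Inequality~\eqref{L2} is the
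first estimate of that theorem, with the same constant. The second estimate
there is~\eqref{H1} with $C_*$ replaced by
\[
  C(\eps)=\sqrt{\frac1{\pi^2}
  +\left(\frac{\|\nabla'\alpha\|_\infty+\|\alpha\|_\infty}{\sqrt3}
  +C_1(\eps)\right)^2}\,,
\]
where $C_1(\eps)\geqslant\|\alpha\|_\infty^2/\sqrt3$ is an explicit quantity
that comes from expanding the exponential. Hence $C_*\leqslant C(\eps)$, with
strict inequality unless $\alpha=0$.

\section{Proof of Theorem~\ref{main}}\label{Sec.proof}

Put $M:=\|\nabla'\alpha\|_\infty+\|\alpha\|_\infty$. To each
$v\in W_2^1(\Omega_\eps)$ we attach the two vectors
\[
  Gv:=(\nabla'v,\ \partial_dv,\ v)\,,
  \qquad
  Dv:=(\nabla'v,\ \iu\alpha v,\ v)\,.
\]
Then $\|Gv\|_\eps=\|v\|_{\eps,1}$, while $(Du,Dv)_\eps$ is the form of $H_0+1$
integrated over $x_d\in(0,\eps)$.

\begin{lemma}\label{lemma}
Let $w\in W_2^1(\RR^{d-1})$ and $U:=(1+Q)w$. Then, for all
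$v\in W_2^1(\Omega_\eps)$,
\begin{equation}\label{identity}
  h_\eps(U,v)+(U,v)_\eps=(Dw,Dv)_\eps+\big(D(Qw),Gv\big)_\eps\,.
\end{equation}
Furthermore,
\begin{equation}\label{small}
  \|D(Qw)\|_\eps\leqslant\frac{M\eps}{\sqrt3}\,\|Dw\|_\eps\,,
  \qquad
  \|Qw\|_\eps\leqslant\frac{\|\alpha\|_\infty\,\eps}{\sqrt3}\,\|Dw\|_\eps\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q\in W_\infty^1(\Omega_\eps)$, we have $U\in W_2^1(\Omega_\eps)$. From
$\partial_dU=-\iu\alpha w$ we get $\iu\alpha\,\partial_dU=\alpha^2w$ and
$\partial_dU+\iu\alpha U=\iu\alpha Qw$. So, by~\eqref{volume}, the left-hand
side of~\eqref{identity} equals
\begin{align*}
  &(\nabla'w,\nabla'v)_\eps+(\alpha^2w,v)_\eps+(w,v)_\eps\\
  &\qquad+(\nabla'(Qw),\nabla'v)_\eps
  +(\iu\alpha Qw,\partial_dv)_\eps+(Qw,v)_\eps\,.
\end{align*}
These two lines are the two terms on the right of~\eqref{identity}.

Next, $D(Qw)=Q\,Dw+(w\nabla'Q,0,0)$ and $|w|\leqslant|Dw|$, so pointwise
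\[
  |D(Qw)|\leqslant M\,x_d\,|Dw|\,,
  \qquad
  |Qw|\leqslant\|\alpha\|_\infty\,x_d\,|Dw|\,.
\]
This gives~\eqref{small}, because $|Dw|$ does not depend on $x_d$ and the mean
of $x_d^2$ over $(0,\eps)$ is $\eps^2/3$.
\end{proof}

We turn to the theorem. Fix $f\in L_2(\Omega_\eps)$ and let
\[
  u:=(H_\eps+1)^{-1}f\,,\qquad
  w:=(H_0+1)^{-1}P_\eps f\,,\qquad
  r:=u-(1+Q)w\,.
\]
Testing the equation for $w$ with $v(\cdot,x_d)$ and integrating in $x_d$, we
find
\begin{equation}\label{weak0}
  (Dw,Dv)_\eps=(P_\eps f,v)_\eps
  \qquad\text{for all}\quad v\in W_2^1(\Omega_\eps)\,.
\end{equation}
The choice $v=w$ and the bound $\|w\|_\eps\leqslant\|Dw\|_\eps$ show that
\begin{equation}\label{w}
  \|Dw\|_\eps\leqslant\|P_\eps f\|_\eps\,.
\end{equation}

Now subtract~\eqref{identity} from~\eqref{weak}, use~\eqref{weak0}, put $v=r$
and take the real part. By~\eqref{coercive},
\[
  \|r\|_{\eps,1}^2
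  =\RE\Big[(P_\eps^\bot f,P_\eps^\bot r)_\eps-\big(D(Qw),Gr\big)_\eps\Big]\,.
\]
Expansion in the functions $\cos(n\pi x_d/\eps)$, $n\geqslant0$, gives the
Poincar\'e inequality
$\|P_\eps^\bot r\|_\eps\leqslant(\eps/\pi)\|\partial_dr\|_\eps
\leqslant(\eps/\pi)\|r\|_{\eps,1}$. Hence the Schwarz inequality,
\eqref{small} and~\eqref{w} yield
\begin{equation}\label{final1}
  \|r\|_{\eps,1}\leqslant\eps\left(
  \frac1\pi\,\|P_\eps^\bot f\|_\eps
  +\frac{M}{\sqrt3}\,\|P_\eps f\|_\eps\right).
\end{equation}
Since $u-w=r+Qw$, the second bound in~\eqref{small}, together with~\eqref{w},
turns this into
\begin{equation}\label{final2}
  \|u-w\|_\eps\leqslant\eps\left(
  \frac1\pi\,\|P_\eps^\bot f\|_\eps
  +\frac{M+\|\alpha\|_\infty}{\sqrt3}\,\|P_\eps f\|_\eps\right).
\end{equation}
As $\|P_\eps^\bot f\|_\eps^2+\|P_\eps f\|_\eps^2=\|f\|_\eps^2$, the right-hand
sides of~\eqref{final1} and~\eqref{final2} are at most $C_*\eps\|f\|_\eps$ and
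$C\eps\|f\|_\eps$, respectively, by the Schwarz inequality in $\RR^2$. These
are the estimates~\eqref{H1} and~\eqref{L2}. \qed

\end{document}
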